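\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{tikz-cd}
\numberwithin{equation}{section}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\Bl}{\mb{B}l}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\sHom}{\mc{H}om}
\DeclareMathOperator{\conn}{conn}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\co}{co}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The vanishing theorem for arbitrary centers]{The generalized vanishing theorem for blow-ups along arbitrary centers}
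\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exact range in which the derived Rees algebra of a closed embedding computes the direct images of the line bundles $\mc{O}(d)$ on the derived blow-up. No restriction is placed on the characteristic or on the Tor-amplitude of the cotangent complex. For every closed embedding locally almost of finite presentation, we compute the connectivity of the comparison map, for each $d$ and at each point, from the Betti numbers of the conormal complex. This gives a necessary and sufficient condition for the map to be an equivalence, which contains Zhao's theorem for quasi-smooth stacks. When the vanishing theorem holds and the center is bounded, we identify the remaining error terms with duals of infinitesimal neighborhoods and compute the relative dualizing complex of the blow-up.
\end{abstract}

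\maketitle

\section{Introduction}

\subsection{The main result of this paper}
Let $f:Z\to X$ be a closed embedding of derived stacks over $\mb{Z}$. Hekking \cite{Hek} and Hekking--Khan--Rydh \cite{HKR} attach to $f$ an extended Rees algebra $R^{ext}_{Z/X}=\bigoplus_{d\in\mb{Z}}R^d_{Z/X}$ and a derived blow-up $pr_f:\Bl_{Z/X}\to X$. These are related by canonical maps
$$\phi^f_d:R^d_{Z/X}\longrightarrow W^d_{Z/X}:=pr_{f*}\mc{O}_{\Bl_{Z/X}}(d).$$

Zhao's generalized vanishing theorem \cite[Theorem 5.6]{Zhao} states that $\phi^f_d$ is an equivalence for $d>-r$, when $Z$ and $X$ are quasi-smooth over a base of characteristic $0$ and $r$ is the virtual codimension. Jiang--Zong \cite{JZ} carried out the comparison over arbitrary bases, for embeddings that admit local zero-section models. Both proofs reduce to Jiang's generalized Serre theorem \cite[Theorem 5.6]{Jiang}, which concerns complexes of Tor-amplitude $[0,1]$.

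Here we allow any conormal complex, and we find the first non-zero homotopy sheaf of
$$K^f_d:=\fib(\phi^f_d).$$
In particular, we decide for each $f$ and each single $d$ whether $\phi^f_d$ is an equivalence.

\subsection{Assumptions and the local invariants}
We say that $f$ is \emph{finitely generated} if $\pi_0\fib(\mc{O}_X\to f_*\mc{O}_Z)$ is locally finitely generated. Without this condition the results below fail (Example \ref{ex:perfect}). For the exact statements we use a slightly stronger condition.

\begin{assumption}\label{ass}
The closed embedding $f$ is locally almost of finite presentation.
\end{assumption}

This is automatic when $Z$ and $X$ are locally noetherian derived Artin stacks. We use the following notations:
\begin{itemize}
\item $\conn M:=\inf\{i:\pi_iM\neq0\}$, so that $\conn 0=\infty$;
\item $S^j$ is the derived symmetric power, with $S^j=0$ for $j<0$;
\item $C=C_{Z/X}:=L_{Z/X}[-1]$ is the conormal complex;
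\item $G_d(C):=\fib\big(S^dC\to pr_{C*}\mc{O}_{\mb{P}_Z(C)}(d)\big)$, where $pr_C:\mb{P}_Z(C)\to Z$ is the derived projectivization.
\end{itemize}
A \emph{point} of $Z$ is a map $z:\Spec k\to Z$ with $k$ a field. For such a point put
\begin{equation}\label{eq:nu}
\begin{gathered}
b_i=b_i(z):=\dim_k\pi_i(z^*C),\qquad s_z(j):=\conn S^j(\tau_{\geq1}z^*C),\\
\nu_z(d):=\min_{j\geq d+b_0}s_z(j)-b_0\ \in\mb{Z}\cup\{\infty\}.
\end{gathered}
\end{equation}
The function $\nu_z$ depends only on the numbers $b_i$ and on the characteristic of $k$.

\begin{definition}\label{def:ext}
We call $C$ \emph{exterior at $z$} if one of the following holds:
\begin{enumerate}
\item $\operatorname{char}k>0$, and $b_i=0$ for all $i\geq2$;
\item $\operatorname{char}k=0$, and $b_i=0$ for all even $i\geq2$ and for all $i\gg0$.
\end{enumerate}
In this case we put $r(z):=\sum_i(-1)^ib_i$.
\end{definition}

\subsection{The generalized vanishing theorem I and II}

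\begin{theorem}[Generalized vanishing theorem I, Theorems \ref{thm:conn} and \ref{thm:exact}]\label{thm:I}
Let $f$ be a finitely generated closed embedding and let $d\in\mb{Z}$.
\begin{enumerate}
\item The complex $K^f_d$ is $d$-connective, is supported on $Z$, and commutes with base change. There are canonical fiber sequences
$$K^f_{d+1}\to K^f_d\to f_*G_d(C).$$
\item Under Assumption \ref{ass}, $K^f_d$ is almost perfect, and for every point $z$ of $Z$
$$\conn\big(z^*f^*K^f_d\big)=\nu_z(d).$$
Hence $K^f_d$ is $c$-connective if and only if $\nu_z(d)\geq c$ for all $z$.
\end{enumerate}
\end{theorem}

By Lemma \ref{lem:nu} we always have
\begin{equation}\label{eq:bound}
\nu_z(d)\geq\max\{-b_0,\ d,\ 2d+b_0-b_1\},
\end{equation}
with equality if $b_2>0$ or $d\leq b_1-b_0$. Part (1) also shows that $W^d_{Z/X}$ is connective for $d\geq-1$, whatever the center.

\begin{theorem}[Generalized vanishing theorem II, Theorem \ref{thm:criterion}]\label{thm:II}
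Under Assumption \ref{ass}, fix an integer $d$. Then $\phi^f_d$ is an equivalence if and only if, at every point $z$ of $Z$, the complex $C$ is exterior and $d>-r(z)$.
\end{theorem}

A perfect complex of Tor-amplitude $[0,1]$ is exterior everywhere. So Theorem \ref{thm:II} contains Zhao's theorem, and shows that $\phi^f_d$ fails to be an equivalence at every point of $Z$ for each $d\leq-r$. In characteristic $p$, a single equivalence $\phi^f_d$ forces $C$ to have Tor-amplitude $[0,1]$. In characteristic $0$, the vanishing theorem holds for conormal complexes of arbitrarily large amplitude (Example \ref{ex:odd}).

\subsection{The error terms and duality}
In \cite{Zhao} the complexes $K^f_d$ with $d\leq-r$ are described through the graded pieces of a filtration. We extend this description and then solve the extension problem. Write $\mc{O}_X/R^n:=\cofib(R^n_{Z/X}\to\mc{O}_X)$, which is zero for $n\leq0$.

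\begin{theorem}[Duality theorem, Theorems \ref{thm:serre} and \ref{thm:dual}]\label{thm:III}
Under Assumption \ref{ass}, let $C$ be perfect of constant rank $r$ and exterior at every point.
\begin{enumerate}
\item The complex $\omega_C:=G_{-r}(C)$ is invertible, and $G_d(C)\cong(S^{-r-d}C)^\vee\otimes\omega_C$ for all $d$.
\end{enumerate}
Suppose moreover that $X$ is a derived Artin stack and $\mc{O}_Z$ is locally bounded.
\begin{enumerate}\setcounter{enumi}{1}
\item For all $d$ there is a canonical equivalence
$$K^f_d\cong\sHom(\mc{O}_X/R^{1-r-d},\mc{O}_X).$$
\item The right adjoint of $pr_{f*}$ sends $\mc{O}_X$ to $\mc{O}_{\Bl_{Z/X}}(1-r)$. In particular,
$$W^d_{Z/X}\cong\sHom(W^{1-r-d}_{Z/X},\mc{O}_X)\quad\text{for all }d.$$
\end{enumerate}
\end{theorem}

Part (3) is the analogue for dualizing complexes of the discrepancy formula in \cite[Conjecture 1.17]{Zhao}. It also shows in which sense the formula for $pr_{f!}\mc{O}$ in \cite[Conjecture 1.21]{Zhao} holds (Corollary \ref{cor:left}).

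\subsection{Blow-ups of closed points}
The results give new information even for a closed point of an ordinary scheme.

\begin{corollary}[Corollary \ref{cor:point}]
Let $x$ be a closed point of a noetherian scheme $X$. Then $\mc{O}_X\to pr_*\mc{O}_{\Bl_{x/X}}$ is an equivalence if and only if $\mc{O}_{X,x}$ is a complete intersection of positive dimension.
\end{corollary}

\subsection{Methods and earlier work}
We use no zero-section model. Instead we divide the Rees algebra by generators of its weight one part. The quotient is again a Rees algebra, and Quillen's convergence theorem \cite[Theorem 8.8]{Qui} applies to it. This reduces most questions to $\mb{P}_Z(C)$.

One case needs more. In characteristic $p$ the function $s_z$ need not be monotone, and we exclude cancellation by Goodwillie's calculus \cite{Goo}. The facts on derived symmetric powers used there go back to Cartan \cite{Car} and Dold--Puppe \cite{DP}, and we prove the ones we need. For earlier uses of calculus together with the adic filtration, see \cite{BM}.

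We claim no novelty for the ``if'' part of Theorem \ref{thm:II} and for Theorem \ref{thm:III}(1) in the cases covered by \cite{Jiang,Zhao,JZ}. For regular embeddings of schemes, Theorem \ref{thm:III} is classical.

\subsection{Organization of the paper}
Section \ref{sec:2} fixes notations. Section \ref{sec:3} treats projectivizations of arbitrary complexes, and Section \ref{sec:4} treats Rees algebras. We prove the vanishing theorems in Section \ref{sec:5} and duality in Section \ref{sec:6}. Applications and examples are in the appendix.

\section{Notations and Derived Algebraic Geometry}\label{sec:2}

\subsection{Higher algebra}
An algebra is an animated commutative ring. Tensor products, quotients, Homs and direct images are derived, and degrees are homological. We use two forms of Nakayama's lemma.
\begin{itemize}
\item[(N1)] An almost perfect complex is $c$-connective, or zero, if and only if all its fibers at field-valued points are.
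\item[(N2)] Let $\pi_0B=k$ be a field and let $M$ be a bounded below $B$-module. Then $\conn M=\conn(M\otimes_Bk)$, and $M\to M\otimes_Bk$ is bijective on the lowest homotopy group.
\end{itemize}
We use Assumption \ref{ass} only through the fact that $f_*\mc{O}_Z$ and $C$ are almost perfect; see \cite[Corollary 5.2.2.2]{SAG} and \cite[\S3.2]{DAG}. In particular $f$ is then finitely generated, and $f_*$ preserves almost perfect complexes.

\subsection{Graded modules}
The grading of a $\mb{Z}$-graded module is called the \emph{weight}. We put $M\langle j\rangle_i:=M_{i-j}$ and $\uHom(M,N)_j:=\Hom(M\langle j\rangle,N)$. The variable $u$, written $t^{-1}$ in \cite{Zhao}, has weight $-1$. Thus a graded $A[u]$-module is a tower $\cdots\to M_{d+1}\to M_d\to\cdots$, and $(M/u)_d=\cofib(M_{d+1}\to M_d)$.

We call a graded module $M$ \emph{linear} if $M_j$ is $j$-connective for every $j\in\mb{Z}$.

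\begin{lemma}\label{lem:linear}
Let $Q$ be a linear graded algebra. The linear $Q$-modules are the closure under colimits of the modules $Q\langle j\rangle[j]$, $j\in\mb{Z}$. In particular, they are closed under $\otimes_Q$.
\end{lemma}
\begin{proof}
The closure consists of linear modules. Let $M$ be linear and let $M'\to M$ be its coreflection onto the closure. This map is an equivalence on $\Omega^\infty((-)_j[-j])$ for each $j$. Since both modules are linear, it is an equivalence.
\end{proof}

Let $Q$ be a graded algebra and $v_1,\dots,v_n\in\pi_0Q_1$. Write $M/v:=M\otimes_{\mb{Z}[v_1,\dots,v_n]}\mb{Z}$. Let $U\subset\Spec Q$ be the complement of the common zero locus of the $v_i$, and put $\Gamma_v(Q):=\fib(Q\to\Gamma(U,\mc{O}_U))$.

\begin{lemma}\label{lem:loc}
We have $\Gamma_v(Q)\cong Q\otimes_{\mb{Z}[v]}H_n[-n]$, where $H_n:=\bigoplus_{\alpha\in\mb{Z}_{\geq1}^n}\mb{Z}v^{-\alpha}$. Hence $\Gamma_v(Q)_d$ has an exhaustive increasing filtration, indexed by $j\geq n$, whose $j$-th graded piece is a finite sum of copies of $(Q/v)_{d+j}[-n]$. If $Q/v$ is linear, so is $\Gamma_v(Q)$.
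\end{lemma}
\begin{proof}
The formula is the base change of the \v{C}ech computation for $\mb{Z}[v]$. Filter $H_n$ by $|\alpha|\leq j$. Each graded piece is a finite sum of copies of $\mb{Z}\langle-j\rangle$, on which the $v_i$ act by zero. If $Q/v$ is linear, then $(Q/v)_{d+j}[-n]$ is $d$-connective for $j\geq n$.
\end{proof}

\subsection{Symmetric powers}
The following facts on connective modules are standard \cite[\S25.2]{SAG}.
\begin{itemize}
\item[(S1)] The functor $S^j$ commutes with base change and preserves perfect and almost perfect modules. Also $S^\bullet(M\oplus N)\cong S^\bullet M\otimes S^\bullet N$.
\item[(S2)] There are natural equivalences $S^j(M[1])\cong\wedge^j(M)[j]$ and $S^j(M[2])\cong\Gamma^j(M)[2j]$.
\item[(S3)] Let $M$ be $m$-connective and $j\geq1$. Then $S^jM$ is $m$-connective. It is $j$-connective if $m\geq1$, and $(2j+m-2)$-connective if $m\geq2$.
\item[(S4)] Over a field of characteristic $0$, $\pi_*S^\bullet M$ is the free graded-commutative algebra on $\pi_*M$.
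\end{itemize}

\subsection{Polynomial approximations}
We recall the following from \cite{Goo} and \cite[\S\S6.1.1, 6.1.3]{HA}. Let $\mc{C}$ be a pointed $\infty$-category with finite colimits, and let $F:\mc{C}\to\mathrm{Mod}_k$ be a functor. There is a universal map $F\to P_aF$ to an $a$-excisive functor, and $P_a$ is exact. Explicitly,
$$P_aF=\varinjlim_NT_a^NF,\qquad T_aF(B)=\varprojlim_{\emptyset\neq I\subset\{0,\dots,a\}}F(C_IB),$$
where $C_IB$ is a coproduct of $|I|-1$ copies of the suspension of $B$. A tensor product of $a$ functors that are $1$-excisive is $a$-excisive.

\begin{lemma}[cf.\ {\cite[Proposition 1.6]{Goo}}]\label{lem:calc}
Let $E$ be a functor from $\mc{C}$ to connective $k$-modules that preserves finite colimits. If $\conn F(B)\geq(a+1)\conn E(B)$ for all $B$, then $P_aF=0$.
\end{lemma}
\begin{proof}
We have $\conn E(C_IB)\geq\conn E(B)+1$, and the limit defining $T_a$ lowers connectivity by at most $a$. By induction, $\conn T_a^NF(B)\geq(a+1)\conn E(B)+N$.
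\end{proof}

\section{The Generalized Serre Theorem for Arbitrary Complexes}\label{sec:3}

In this section $C$ is any connective complex on a derived stack $Z$ with $\pi_0C$ locally finitely generated. We keep the notations \eqref{eq:nu} and Definition \ref{def:ext}.

\subsection{The complexes $G_d(C)$}
The projectivization $\mb{P}_Z(C)$ is the quotient by $\mb{G}_m$ of the complement of the zero section in $\Spec S^\bullet C$. Therefore $G(C):=\bigoplus_dG_d(C)$ is a graded $S^\bullet C$-module.

Over an affine $\Spec B$, choose generators $v_1,\dots,v_n$ of $\pi_0C$, and let $C':=\cofib(B^n\to C)$, which is $1$-connective. Then
\begin{equation}\label{eq:Glocal}
G(C)\cong\Gamma_v(S^\bullet C),\qquad (S^\bullet C)/v\cong S^\bullet C'.
\end{equation}

\begin{proposition}\label{prop:G}
The complex $G_d(C)$ is $d$-connective and commutes with base change. It is almost perfect if $C$ is. At a point $z$,
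$$\conn z^*G_d(C)=\begin{cases}\nu_z(d)&\text{if }b_0>0,\\ s_z(d)&\text{if }b_0=0.\end{cases}$$
\end{proposition}
\begin{proof}
The first sentence follows from \eqref{eq:Glocal}, Lemma \ref{lem:loc} and (S3). If $C$ is almost perfect, so are the graded pieces in Lemma \ref{lem:loc}. Their connectivity tends to infinity, so $G_d(C)$ is almost perfect.

Over $k$ we can split $z^*C\cong k^{b_0}\oplus E$ with $E=\tau_{\geq1}z^*C$. This gives
\begin{equation}\label{eq:Gfiber}
z^*G(C)\cong H_{b_0}[-b_0]\otimes S^\bullet E,\qquad z^*G_d(C)\cong\bigoplus_{\alpha\in\mb{Z}_{\geq1}^{b_0}}S^{d+|\alpha|}E[-b_0].
\end{equation}
If $b_0>0$, then $|\alpha|$ takes every value $\geq b_0$. If $b_0=0$, there is a single summand $S^dE$.
\end{proof}

\subsection{Symmetric powers in positive characteristic}
Let $k$ be a field of characteristic $p>0$. For $w\geq1$ with base $p$ expansion $w=\sum_\ell w_\ell p^\ell$, put $\sigma(w):=\sum_\ell w_\ell$. We consider the following functors on connective $k$-modules:
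$$\Pi_w:=\bigotimes_\ell(S^{p^\ell})^{\otimes w_\ell},\qquad\Psi_w:=\bigotimes_\ell(P_1S^{p^\ell})^{\otimes w_\ell}.$$
The functor $\Psi_w$ is $\sigma(w)$-excisive. The group $\mathfrak{S}:=\prod_\ell\mathfrak{S}_{w_\ell}$ permutes the factors of $\Pi_w$, and its order is prime to $p$.

Let $\Delta:S^w\to\Pi_w$ and $\mu:\Pi_w\to S^w$ be the comultiplication and the multiplication. Then $\mu\Delta$ is the scalar $w!/\prod_\ell(p^\ell!)^{w_\ell}$, which is prime to $p$ by Legendre's formula. So $S^w$ is a retract of $\Pi_w$. For an $m$-connective complex $E$, (S3) gives
\begin{equation}\label{eq:digits}
\conn S^wE\geq\sigma(w)m,\qquad\conn S^wE\geq2w+\sigma(w)(m-2)\quad\text{if }m\geq2.
\end{equation}
Let $\theta_w:S^w\to\Psi_w$ be the composition of $\Delta$ with the canonical map $\Pi_w\to\Psi_w$.

\begin{lemma}\label{lem:ppower}
Let $m=\conn E$ with $2\leq m<\infty$. Put $q=p^\ell$ and $e_\ell:=2q+m-2$.
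\begin{enumerate}
\item We have $\conn S^qE=e_\ell$.
\item Let $m\geq3$ and $\ell\geq1$. Then $\pi_{e_\ell+1}S^qE\neq0$. The map $\pi_jS^qE\to\pi_j(P_1S^q)(E)$ is injective for $j=e_\ell$, and also for $j=e_\ell+1$ if $p$ is odd.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $k[m]$ is a retract of $E$, it suffices to prove the non-vanishing statements for $k[m]$.

(1) The lower bound is (S3). The Verschiebung $\Gamma^q(M)\to M^{(q)}$, whose target is the Frobenius twist, is an equivalence for $M=k$. By (S2) it gives a natural map $S^q(M[2])\to M^{(q)}[2q]$ to an exact functor of $M$. Hence all iterated suspensions of the generator of $\pi_{2q}S^q(k[2])$ are non-zero, and $\pi_{e_\ell}S^q(k[m])\neq0$.

(2) The $\mb{Z}$-module $N=S^q_{\mb{Z}}(\mb{Z}[m])$ is perfect and $e_\ell$-connective. Its rationalization is $qm$-connective, and $qm-e_\ell=(q-1)(m-2)>0$. So $\pi_{e_\ell}N$ is finite, and by (1) its order is divisible by $p$. The universal coefficient theorem gives $\pi_{e_\ell+1}(N\otimes k)\neq0$.

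For the injectivity, write $E[1]$ as the realization of the bar construction $[n]\mapsto E^{\oplus n}$. The skeletal filtration shows that the cofiber of the suspension map $S^q(E)[1]\to S^q(E[1])$ is a finite extension of the complexes
$$S^{a_1}E\otimes\dots\otimes S^{a_n}E[n],\qquad n\geq2,\quad a_i\geq1,\quad\textstyle\sum a_i=q.$$
The number $\sum\sigma(a_i)$ is at least $2$ and is congruent to $1$ modulo $p-1$. So it is at least $p$. By \eqref{eq:digits} the cofiber is $(2q+p(m-2)+2)$-connective. Thus the suspension is injective on $\pi_jS^qE$ for $j<2q+p(m-2)$.

The same argument applies to every $E[N]$, and $(P_1S^q)(E)=\varinjlim_NS^q(E[N])[-N]$. So the map in (2) is injective for $j<2q+p(m-2)$. This range contains $e_\ell$, and it contains $e_\ell+1$ if $p\geq3$.
\end{proof}

\begin{proposition}\label{prop:digits}
Let $3\leq\conn E<\infty$, and put $s(j):=\conn S^jE$. Let $w\geq1$ satisfy $s(w)<\infty$.
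\begin{enumerate}
\item The map $\theta_w(E)$ is non-zero on $\pi_{s(w)}$.
\item Let $1\leq d\leq w$, and suppose that $s(j)\geq s(w)$ for all $j\geq d$. Then $\sigma(n)>\sigma(w)$ whenever $d\leq n<w$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $Y_\ell:=\pi_*S^{p^\ell}E$, and choose a homogeneous basis of it. For $0\leq a<p$, the space $(Y_\ell^{\otimes a})^{\mathfrak{S}_a}$ has a basis indexed by the monomials of length $a$ in which no basis element of odd degree is repeated. Let $t_\ell(a)\leq\infty$ be its lowest degree. Then
\begin{equation}\label{eq:t}
t_\ell(0)=0,\qquad t_\ell(1)=e_\ell,\qquad t_\ell(a)\geq t_\ell(a-1)+e_\ell.
\end{equation}
We claim that for every $w\geq1$
\begin{equation}\label{eq:sum}
s(w)=\sum_\ell t_\ell(w_\ell),
\end{equation}
and that (1) holds when this number is finite.

The map $\Delta$ embeds $\pi_*S^wE$ into $(\pi_*\Pi_wE)^{\mathfrak{S}}$. This gives the inequality $\geq$ in \eqref{eq:sum}.

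Now suppose that the right side is finite. Put $U_0:=Y_0$. For $\ell\geq1$, let $U_\ell\subset Y_\ell$ be the part of degree $e_\ell$ if $p=2$, and the part of degrees $e_\ell$ and $e_\ell+1$ if $p$ is odd. By Lemma \ref{lem:ppower}, $U_\ell$ injects into $\pi_*(P_1S^{p^\ell})(E)$.

A monomial of lowest degree involves only basis elements in $U_\ell$. This is clear for $\ell=0$, and for $p=2$, where $a\leq1$. In the other cases $U_\ell$ contains a basis element of even degree, and substituting it for a factor outside $U_\ell$ would lower the degree. So there is a non-zero $\mathfrak{S}$-invariant element $y\in\bigotimes_\ell U_\ell^{\otimes w_\ell}$ of degree $\sum_\ell t_\ell(w_\ell)$. Its image $\bar y$ in $\pi_*\Psi_wE$ is non-zero.

By the bialgebra identity, $\Delta\mu$ is a sum indexed by square matrices of non-negative integers. Their row sums and column sums are the $\sigma(w)$ powers of $p$ in the expansion of $w$. For $a,b\geq1$, the composition $S^a\otimes S^b\to S^{a+b}\to P_1S^{a+b}$ is null, because $P_1(S^a\otimes S^b)=0$ by Lemma \ref{lem:calc}. So only matrices with one non-zero entry in each column contribute to $\theta_w\mu$. Such a matrix also has one non-zero entry in each row, and hence corresponds to an element of $\mathfrak{S}$. Therefore $\theta_w\mu(y)=|\mathfrak{S}|\,\bar y\neq0$. This proves \eqref{eq:sum} and (1).

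For (2), let $i$ be the least index with $w_i\neq0$. By \eqref{eq:t} and \eqref{eq:sum}, we have $s(w-p^i)\leq s(w)-e_i$, so $w-p^i<d$. If $i=0$, then $d=w$ and there is nothing to prove. If $i\geq1$, then
$$s(w-p^i+p^{i-1})=s(w-p^i)+e_{i-1}<s(w),$$
so $d>w-p^i+p^{i-1}$. Each $n$ with $d\leq n<w$ therefore has the form $(w-p^i)+n'$ with $p^{i-1}<n'<p^i$. Then $\sigma(n')\geq2$, and $\sigma(n)=\sigma(w)-1+\sigma(n')>\sigma(w)$.
\end{proof}

\subsection{The function $\nu_z$}
We return to arbitrary characteristic.

\begin{lemma}\label{lem:nu}
Let $C$ be almost perfect and let $z$ be a point.
\begin{enumerate}
\item The inequality \eqref{eq:bound} holds, with equality if $b_2>0$ or $d\leq b_1-b_0$.
\item The function $s_z$ is non-decreasing on $j\geq0$, except possibly when $\operatorname{char}k>0$, $b_2=0$, and $b_i\neq0$ for some $i\geq3$.
\item We have $\nu_z(d)=\infty$ if and only if $C$ is exterior at $z$ and $d>-r(z)$.
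\end{enumerate}
\end{lemma}
\begin{proof}
Put $E=\tau_{\geq1}z^*C$. By (S1) and (S2),
\begin{equation}\label{eq:split}
S^jE\cong\bigoplus_i\wedge^i(k^{b_1})[i]\otimes S^{j-i}(\tau_{\geq2}E).
\end{equation}
For $n\geq0$, the complex $S^n(\tau_{\geq2}E)$ is $2n$-connective, and its $\pi_{2n}$ is non-zero if $b_2>0$. So $s_z(j)\geq\max\{j,2j-b_1\}$ for $j\geq0$, with equality if $b_2>0$ or $j\leq b_1$. This proves (1). It also proves (2) when $b_2>0$ or $\tau_{\geq2}E=0$. In characteristic $0$, (2) follows from (S4) by removing a factor from a non-zero monomial.

For (3), write $S^\bullet E\cong\bigotimes_{i\geq1}S^\bullet(k[i])^{\otimes b_i}$. We have $S^\bullet(k[i])=k\oplus k[i]$ if $i=1$, or if $i$ is odd and $\operatorname{char}k=0$. In all other cases $S^\bullet(k[i])$ is non-zero in arbitrarily large weights, by (S4) and Lemma \ref{lem:ppower}(1). So $S^jE=0$ for all $j\gg0$ exactly when $C$ is exterior at $z$. In that case $\pi_*S^\bullet E$ is an exterior algebra on $\sum_{i\geq1}b_i=b_0-r(z)$ generators. It vanishes in all weights $\geq d+b_0$ exactly when $d>-r(z)$.
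\end{proof}

\subsection{Exterior complexes}

\begin{theorem}\label{thm:serre}
Let $C$ be perfect of constant rank $r$ and exterior at every point. Then $\omega_C:=G_{-r}(C)$ is invertible. The projection $G(C)\to\omega_C\langle-r\rangle$ induces an equivalence of graded $S^\bullet C$-modules
$$G(C)\cong\uHom_{\mc{O}_Z}(S^\bullet C,\omega_C\langle-r\rangle).$$
In weight $d$ it reads $G_d(C)\cong(S^{-r-d}C)^\vee\otimes\omega_C$.
\end{theorem}
\begin{proof}
The complex $C'$ in \eqref{eq:Glocal} is perfect, $1$-connective and of rank $r-n$. Its Betti numbers in degrees $\geq2$ are those of $C$, so it is exterior. By (N1) and the proof of Lemma \ref{lem:nu}(3),
\begin{equation}\label{eq:Cprime}
S^jC'=0\quad\text{for }j>n-r.
\end{equation}
Hence every $G_d(C)$ is perfect by Lemma \ref{lem:loc}, and both assertions can be checked at points.

By \eqref{eq:Gfiber}, $\pi_*z^*G(C)$ is the module $H_{b_0}[-b_0]\otimes\Lambda$ over $k[v_1,\dots,v_{b_0}]\otimes\Lambda$. Here $\Lambda$ is an exterior algebra of top weight $b_0-r$. The weight $-r$ part of this module is one-dimensional. The pairing into it is the tensor product of the residue pairing between $H_{b_0}\otimes k$ and $k[v]$ with the wedge pairing on $\Lambda$. Both pairings are perfect in each weight.
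\end{proof}

For Tor-amplitude $[0,1]$ this is Jiang's theorem \cite[Theorem 5.6]{Jiang}, and there $\omega_C\cong\det(C)^\vee[-r]$.

\section{Derived Rees Algebras}\label{sec:4}

\subsection{The extended Rees algebra and the blow-up}
A \emph{pair} is a map of algebras $A\to B$ that is surjective on $\pi_0$. Its \emph{ideal} is $J:=\fib(A\to B)$. Colimits of pairs are formed in the arrow category.

\begin{theorem}[Hekking \cite{Hek}, Hekking--Khan--Rydh \cite{HKR}; see also {\cite[Section 4]{Zhao}}]\label{thm:HKR}
Each pair has an extended Rees algebra $R=R^{ext}_{B/A}$. It is a graded $A[u]$-algebra, functorial in the pair and compatible with base change in $A$, with the following properties.
\begin{enumerate}
\item For every graded $A[u]$-algebra $Q$, we have $\mathrm{Map}_{A[u]}(R,Q)\cong\mathrm{Map}_A(B,(Q/u)_0)$.
\item The map $A[u]\to R$ is an equivalence in weights $\leq0$, and $R/u\cong S^\bullet_BC$ functorially. In particular $R^1\cong J$.
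\item The blow-up is $[U/\mb{G}_m]$, where $U$ is the complement of $\Spec B[u]$ in $\Spec R$. The weight $d$ part of $\Gamma(U,\mc{O}_U)$ is $W^d$, and $\bigoplus_d\phi_d$ is the restriction map $R\to W:=\Gamma(U,\mc{O}_U)$.
\end{enumerate}
\end{theorem}

By (1), the functor $(A\to B)\mapsto R^{ext}_{B/A}$ from pairs to graded $\mb{Z}[u]$-algebras is left adjoint to $Q\mapsto(Q_0\to(Q/u)_0)$. So \emph{it preserves colimits}.

We need two basic examples. The pair $\mb{Z}[x]\to\mb{Z}[x]$ corepresents $\Omega^\infty A$, and its Rees algebra is $\mb{Z}[x,u]$. The pair $\mb{Z}[x]\to\mb{Z}$, with $x\mapsto0$, corepresents $\Omega^\infty J$. Its Rees algebra is $\mb{Z}[u,v]$, where $v$ has weight $1$ and $x=uv$.

\subsection{Quillen's convergence theorem}
The next lemma is a form of \cite[Theorem 8.8]{Qui}; see also \cite{Far}. We include a proof in the present language.

\begin{lemma}\label{lem:quillen}
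If the ideal of a pair is $1$-connective, then its extended Rees algebra is linear.
\end{lemma}
\begin{proof}
Let $\mc{P}$ be the class of pairs with linear Rees algebra. It is closed under sifted colimits, and under finite coproducts by Lemma \ref{lem:linear}. So it is closed under all colimits.

The class $\mc{P}$ contains $\mb{Z}[x]\to\mb{Z}[x]$. It also contains the suspension of the pair $\mb{Z}[x]\to\mb{Z}$, since the Rees algebra of that suspension is
$$\mb{Z}[u]\otimes_{\mb{Z}[u,v]}\mb{Z}[u]\cong\mb{Z}[u]\oplus\mb{Z}[u]\langle1\rangle[1].$$
These two pairs corepresent $\Omega^\infty A$ and $\Omega^{\infty+1}J$.

Let $P$ be a pair with $1$-connective ideal. Let $P'\to P$ be its coreflection onto the closure of these two pairs under colimits. Then $P'$ lies in $\mc{P}$, so its ideal is $1$-connective too. The map $P'\to P$ is an equivalence on $\Omega^\infty A$ and on $\Omega^{\infty+1}J$. Hence it is an equivalence.
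\end{proof}

\subsection{Division by generators}

\begin{proposition}\label{prop:koszul}
Let $x_1,\dots,x_n$ generate $\pi_0J$, and let $v_1,\dots,v_n\in\pi_0R^1$ be the corresponding elements. Put $A':=A\otimes_{\mb{Z}[x_1,\dots,x_n]}\mb{Z}$. Then
$$R':=R/v\cong R^{ext}_{B/A'},$$
and this algebra is linear. The common zero locus of the $v_i$ has the same underlying set as $\Spec B[u]$.
\end{proposition}
\begin{proof}
The pair $A'\to B$ is the pushout of
$$(A\to B)\longleftarrow(\mb{Z}[x_1,\dots,x_n]\to\mb{Z})\longrightarrow(\mb{Z}\to\mb{Z}).$$
Its Rees algebra is therefore $R\otimes_{\mb{Z}[u,v]}\mb{Z}[u]=R/v$. Its ideal $R'_1$ satisfies $\pi_0R'_1=\pi_0J/(x_1,\dots,x_n)=0$. So $R'$ is linear by Lemma \ref{lem:quillen}. Consequently $\pi_0R'=(\pi_0B)[u]$, which gives the last assertion.
\end{proof}

\section{The Generalized Vanishing Theorem}\label{sec:5}

We omit $f$ from the notations, and put $K:=\bigoplus_dK_d=\fib(R\to W)$.

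\subsection{The connectivity bound}

\begin{theorem}\label{thm:conn}
Let $f$ be finitely generated. Then $K$ is linear, is supported on $Z$, and commutes with base change. There is a canonical equivalence $K/u\cong f_*G(C)$.
\end{theorem}
\begin{proof}
Over an affine $\Spec A\to X$, Proposition \ref{prop:koszul} and Theorem \ref{thm:HKR}(3) give $K=\Gamma_v(R)$. By Lemma \ref{lem:loc}, this is linear and commutes with base change. It vanishes when $B=0$, since then $R'=0$.

The fiber of $U\subset\Spec R$ over $u=0$ is the complement of the zero section in $\Spec S^\bullet C$. As $U$ is quasi-affine, base change gives $K/u\cong G(C)$. This identification does not depend on the generators, so it is defined over $X$.
\end{proof}

\subsection{The generalized vanishing theorem I}

\begin{theorem}\label{thm:exact}
Under Assumption \ref{ass}, $K_d$ is almost perfect, and $\conn(z^*f^*K_d)=\nu_z(d)$ for every point $z$ of $Z$.
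\end{theorem}
\begin{proof}
For $N\geq d$, the cofiber of $K_N\to K_d$ is a finite extension of the complexes $f_*G_n(C)$ with $d\leq n<N$. These are almost perfect by Proposition \ref{prop:G}, and $K_N$ is $N$-connective. So $K_d$ is almost perfect. The same observation shows:
\begin{equation}\label{eq:complete}
\text{if $G_n(C)$ is $c$-connective for all $n\geq d$, then so is $K_d$.}
\end{equation}

\emph{Step 1: the lower bound.} By base change along $f\circ z$, we may assume that $X=\Spec k$ and $Z=\Spec B$ with $\pi_0B=k$. Put $c:=\nu_z(d)$. By Proposition \ref{prop:G} and (N2), $G_n(C)$ is $c$-connective for all $n\geq d$. By \eqref{eq:complete}, $K_n$ is $c$-connective for all $n\geq d$. This finishes the proof if $c=\infty$.

Assume $c<\infty$. It remains to show that $\pi_cK_d\neq0$. For $n\geq d$ we have $\pi_{c-1}K_{n+1}=0$. Together with (N2), this shows that
\begin{equation}\label{eq:onto}
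\pi_cK_n\to\pi_c\,z^*G_n(C)\quad\text{is surjective for all }n\geq d.
\end{equation}
If $b_0>0$, the target is non-zero for $n=d$ by Proposition \ref{prop:G}, and we are done.

\emph{Step 2: reductions when $b_0=0$.} In this case $\mb{P}_Z(C)$ and $X-Z$ are both empty. So $U$ is empty and $K=R$. Put $E:=z^*C$, so that $z^*G_n(C)=S^nE$.

If $d\leq0$, then $K_d=k$ and $c=0$. If $s_z(d)=c$, we conclude by \eqref{eq:onto}. So assume that $d\geq1$ and $s_z(d)>c$, and choose $w>d$ with $s_z(w)=c$. By Lemma \ref{lem:nu}(2), $k$ has characteristic $p>0$ and
$$E\cong k^{b_1}[1]\oplus\bar E,\qquad3\leq\conn\bar E<\infty.$$

Consider the decomposition \eqref{eq:split} of $S^wE$. If a summand with $i\geq1$ had non-zero $\pi_c$, then $\pi_{c-1}S^{w-1}E$ would be non-zero. This is impossible, as $w-1\geq d$. Hence $\conn S^w\bar E=c$. Also $\conn S^j\bar E\geq c$ for all $j\geq d$, since $\bar E$ is a retract of $E$. We apply Proposition \ref{prop:digits} to $\bar E$, and use the naturality of $\theta_w$, to obtain:
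\begin{itemize}
\item[(a)] the map $\theta_w:S^wE\to\Psi_wE$ is non-zero on $\pi_c$;
\item[(b)] $\sigma(n)>\sigma(w)$ for $d\leq n<w$.
\end{itemize}

\emph{Step 3: there is no cancellation.} Let $\mc{C}$ be the $\infty$-category of $k$-algebras $D$ with $\pi_0D=k$. It is pointed and has finite colimits. Consider the functors
$$F^n(D):=R^n_{D/k},\qquad E(D):=L_{D/k}[-1]\otimes_Dk.$$
The second one takes connective values and preserves finite colimits.

The cofiber of $F^{n+1}\to F^n$ is the functor $D\mapsto S^n_D(L_{D/k}[-1])$. It maps naturally to $S^nE(D)$. By (N2) and \eqref{eq:digits}, its connectivity is at least $\sigma(n)\conn E(D)$.

Put $a:=\sigma(w)$. By (b) and Lemma \ref{lem:calc}, $P_a$ annihilates these cofibers for $d\leq n<w$. Therefore $P_aF^w\to P_aF^d$ is an equivalence. The functor $D\mapsto\Psi_wE(D)$ is $a$-excisive. So the natural transformation
$$F^w(D)\to S^wE(D)\xrightarrow{\theta_w}\Psi_wE(D)$$
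factors through $P_aF^w\cong P_aF^d$, and hence through $F^d$. For $D=B$ it is non-zero on $\pi_c$, by \eqref{eq:onto} and (a). Thus $\pi_cK_d=\pi_cF^d(B)\neq0$.
\end{proof}

The last sentence of Theorem \ref{thm:I} follows by (N1), because $K_d$ is supported on $Z$.

\subsection{The generalized vanishing theorem II}

\begin{theorem}\label{thm:criterion}
Under Assumption \ref{ass}, $\phi_d$ is an equivalence if and only if $C$ is exterior at $z$ and $d>-r(z)$ for every point $z$ of $Z$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:exact} and (N1), $K_d=0$ if and only if $\nu_z(d)=\infty$ for all $z$. Now apply Lemma \ref{lem:nu}(3).
\end{proof}

\begin{remark}
The complexes $\mathfrak{W}^f_{a,b}$ in the second formulation of Zhao's theorem \cite[Theorem 5.9]{Zhao} are the cofibers of the maps $K_b\to R^a$. So for every finitely generated $f$, the map $R^a\to\mathfrak{W}^f_{a,b}$ has $b$-connective fiber. Under Assumption \ref{ass}, Theorem \ref{thm:criterion} decides when it is an equivalence.
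\end{remark}

\section{Duality for Derived Blow-ups}\label{sec:6}

In this section Assumption \ref{ass} holds, and $C$ is perfect of constant rank $r$ and exterior at every point. By Theorem \ref{thm:criterion}, $K_d=0$ for $d>-r$.

\subsection{The trace maps}
Let $\Omega\to\mc{O}_X[u^{\pm1}]\to\Omega'$ be the fiber sequence of graded $\mc{O}_X[u]$-modules in which $\Omega$ is the part of weight $\leq-r$. For a graded $\mc{O}_X[u]$-module $M$ we have
\begin{equation}\label{eq:corep}
\Hom(M,\Omega')\cong\Hom(M_{1-r},\mc{O}_X),\quad\Hom(M,\mc{O}_X[u^{\pm1}])\cong\Hom\Big(\varinjlim_{d\to-\infty}M_d,\mc{O}_X\Big).
\end{equation}
In particular $\Hom(K,\Omega')=0$. So the map $R\to R[u^{-1}]=\mc{O}_X[u^{\pm1}]$ extends uniquely to a map of fiber sequences, with components $tr:K\to\Omega$ and $tr':W\to\Omega'$. Under \eqref{eq:corep}, $tr'$ corresponds to
\begin{equation}\label{eq:trace}
W^{1-r}\xleftarrow{\ \cong\ }R^{1-r}\to\mc{O}_X.
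\end{equation}

Let $\co(M):=\uHom_{\mc{O}_X[u]}(R,M)$ be the coinduced $R$-module. By \eqref{eq:corep}, we have $\co(\mc{O}_X[u^{\pm1}])=R[u^{-1}]$ and
$$\co(\Omega)_d=\sHom(\mc{O}_X/R^{1-r-d},\mc{O}_X),\qquad\co(\Omega')_d=\sHom(R^{1-r-d},\mc{O}_X).$$
By adjunction we obtain a map of fiber sequences of graded $R$-modules
\begin{equation}\label{eq:ladder}
\begin{tikzcd}
K\ar{r}\ar{d}{\tau}&R\ar{r}\ar{d}&W\ar{d}\\
\co(\Omega)\ar{r}&R[u^{-1}]\ar{r}&\co(\Omega').
\end{tikzcd}
\end{equation}

\subsection{The duality theorem}

\begin{theorem}\label{thm:dual}
Suppose that $X$ is a derived Artin stack and $\mc{O}_Z$ is locally bounded.
\begin{enumerate}
\item The map $\tau$ is an equivalence.
\item For every $M\in\mathrm{QCoh}(\Bl_{Z/X})$, the map \eqref{eq:trace} induces an equivalence
$$\Hom(M,\mc{O}(1-r))\cong\Hom(pr_{f*}M,\mc{O}_X).$$
\end{enumerate}
\end{theorem}
\begin{proof}
Both maps come from pairings that commute with base change. Mapping spaces of quasi-coherent sheaves on $X$ are limits of mapping spaces over the affine schemes that are smooth over $X$. So we may assume that $X=\Spec A$ and $Z=\Spec B$ with $B$ bounded. We use the notations of Proposition \ref{prop:koszul}. For a graded $R$-module $M$, put
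$$h(M):=\uHom_R(B[u],M).$$

\emph{Step 1: if $M_i=0$ for all $i>j$, then $h(M)_j\cong M_j$.} Let $I:=\fib(R\to B[u])$. It suffices to show that $I$ lies in the localizing subcategory generated by the $R\langle i\rangle$ with $i\geq1$. Let $I'\to I$ be the coreflection onto that subcategory. It is an equivalence in weights $\geq1$. Both $I'/u$ and $I/u=\fib(S^\bullet C\to B)$ vanish in weights $\leq0$. By descending induction on the weight, $I'\cong I$.

\emph{Step 2: we have $h(K)\cong h(R)$, and $u:h(R)_{j+1}\to h(R)_j$ is an equivalence for $j<-r$.} The Koszul complex is self-dual, so
\begin{equation}\label{eq:selfdual}
\uHom_R(R',M)\cong(M/v)\langle-n\rangle[-n].
\end{equation}
Since $W/v=0$ and $B[u]$ is an $R'$-module, we get $h(W)=0$. Next, by Theorems \ref{thm:conn} and \ref{thm:serre},
$$h(K)/u\cong\uHom_{S^\bullet C}(B,G(C))\cong\omega_C\langle-r\rangle,$$
and this is concentrated in weight $-r$.

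\emph{Step 3: the map $h(R)_j\to h(R[u^{-1}])_j$ is an equivalence for $j\leq-r$.} Let $N:=\cofib(R\to R[u^{-1}])$. Then $(N/v)_i=\cofib(R'_i\to A')$. This vanishes for $i\leq0$. In general it is an extension of the perfect $B$-modules $S^lC'$ with $0\leq l<i$, and only finitely many of these are non-zero, by \eqref{eq:Cprime}. Since $B$ is bounded, there is an integer $e$ such that all $(N/v)_i$ are $e$-truncated.

By \eqref{eq:selfdual}, the module $N':=\uHom_R(R',N)$ is $e$-truncated and vanishes in weights $\leq-n$. We have $h(N)_j=\Hom_{R'}(B[u]\langle j\rangle,N')$. By Lemma \ref{lem:linear}, $B[u]$ is built by colimits from the modules $R'\langle i\rangle[i]$. Now
$$\Hom_{R'}(R'\langle i+j\rangle[i],N')=N'_{i+j}[-i]$$
vanishes unless $i>-n-j$. So it is always $(e+n+j)$-truncated. Limits preserve this property, so $h(N)_j$ is $(e+n+j)$-truncated.

By Step 2, $h(N)_j$ is independent of $j$ for $j\leq-r$. Letting $j\to-\infty$, we find $h(N)_j=0$ for all $j\leq-r$.

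\emph{Step 4: proof of (1).} For a graded $A[u]$-module $M$, we have $h(\co M)_j=\Hom_A(B,M_j)$. So $h(\co\Omega)_j\to h(R[u^{-1}])_j$ is an equivalence for $j\leq-r$. By Steps 2 and 3 and the diagram \eqref{eq:ladder}, $h(\tau)$ is an equivalence in weights $\leq-r$.

The module $Q:=\cofib(\tau)$ vanishes in weights $>-r$, because $K$ and $\co(\Omega)$ do. By Step 1 and descending induction, $Q_j\cong h(Q)_j=0$ for all $j\leq-r$. So $Q=0$.

\emph{Step 5: proof of (2).} The multiplication of $W$ and the map $tr'$ give a $W$-linear map
$$\tau':W\to\uHom_{A[u]}(W,\Omega').$$
In weight $d$ it is the map $W^d\to\Hom_A(W^{1-r-d},A)$ defined by \eqref{eq:trace}. Its composition with the restriction to $\co(\Omega')$ is the right vertical arrow of \eqref{eq:ladder}.

In weights $d\leq0$, that arrow is an equivalence by (1). The restriction is also an equivalence in these weights, because $1-r-d>-r$. Hence $Q':=\cofib(\tau')$ vanishes in weights $\leq0$.

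As $Q'$ is a $W$-module, we have $Q'/v=0$. If $j$ were the lowest weight with $Q'_j\neq0$, we would get $(Q'/v)_j\cong Q'_j\neq0$, because the $v_i$ have weight $1$. So $Q'=0$.

This proves (2) for all $M=\mc{O}(d)$. These line bundles generate $\mathrm{QCoh}([U/\mb{G}_m])$, since $U$ is quasi-affine. Both sides of (2) turn colimits in $M$ into limits, so (2) holds for all $M$.
\end{proof}

Taking $M=pr_f^*N\otimes\mc{O}(1-r-d)$ with $N\in\mathrm{QCoh}(X)$ gives the last formula of Theorem \ref{thm:III}.

\appendix
\section{Applications and Examples}

\subsection{Pull-backs to the blow-up}

\begin{corollary}
Under Assumption \ref{ass}, the functor $pr_f^*:\mathrm{QCoh}(X)\to\mathrm{QCoh}(\Bl_{Z/X})$ is fully faithful if and only if $C$ is exterior at $z$ and $r(z)>0$ for every point $z$ of $Z$.
\end{corollary}
\begin{proof}
By the projection formula, the unit $M\to pr_{f*}pr_f^*M$ is $M\otimes\phi_0$. Apply Theorem \ref{thm:criterion} with $d=0$.
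\end{proof}

The next statement is the formula $pr_{f!}\mc{O}\cong W^{1-r}$ of \cite[Conjecture 1.21]{Zhao}, tested against perfect complexes.

\begin{corollary}\label{cor:left}
In the setting of Theorem \ref{thm:dual}, for every perfect complex $P$ on $X$ there is a natural equivalence
$$\Hom(\mc{O}_{\Bl_{Z/X}},pr_f^*P)\cong\Hom(W^{1-r},P).$$
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:dual}(2) to $M=pr_f^*P^\vee\otimes\mc{O}(1-r)$.
\end{proof}

Perfectness cannot be dropped, even for quasi-smooth schemes. Let $A=\mb{C}[x]/(x^2)$ and $B=\mb{C}$. Then $r=0$ and $R=\mb{C}[u,v]/(uv^2)$, so the blow-up is $Z$ itself. For $P=\mb{C}$ the two sides are $\mb{C}\otimes_A\mb{C}$ and $\Hom_A(\mb{C},\mb{C})$. Only the first has homotopy in positive degrees.

\subsection{Closed points of noetherian schemes}

\begin{corollary}\label{cor:point}
Let $Z=\{x\}$ be a closed point of a noetherian scheme $X$. Let $e$ be the embedding dimension of $\mc{O}_{X,x}$, and let $g$ be the minimal number of relations in a minimal Cohen presentation of its completion.
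\begin{enumerate}
\item If $\mc{O}_{X,x}$ is a complete intersection, then $\phi_d$ is an equivalence if and only if $d>-\dim\mc{O}_{X,x}$.
\item Otherwise $\phi_d$ is never an equivalence, and $\conn K_d=\max\{-e,\ d,\ 2d+e-g\}$ for all $d$.
\end{enumerate}
\end{corollary}
\begin{proof}
We use the standard description of the Andr\'e--Quillen homology of the residue field \cite[Chapitre VI]{And}. It gives $b_0=e$ and $b_1=g$. Moreover, $b_2=0$ if and only if $\mc{O}_{X,x}$ is a complete intersection. In that case $b_i=0$ for all $i\geq2$, and $e-g=\dim\mc{O}_{X,x}$. Now apply Theorems \ref{thm:exact} and \ref{thm:criterion} and Lemma \ref{lem:nu}(1).
\end{proof}

\subsection{The role of the hypotheses}

\begin{example}[The characteristic]\label{ex:odd}
Let $m\geq3$ be odd. Let $Z=\Spec k$ be the origin of $X=\Spec S^\bullet(k^n\oplus k[m])$, so that $C=k^n\oplus k[m]$. If $\operatorname{char}k=0$, then $\phi_d$ is an equivalence exactly for $d>1-n$. If $\operatorname{char}k>0$, it is not an equivalence for any $d$.
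\end{example}

\begin{example}[Finite generation]\label{ex:perfect}
Let $A$ be a perfect valuation ring of rank one and characteristic $p$, with maximal ideal $\mathfrak{m}$, and let $B=A/\mathfrak{m}$. Both rings are perfect, so $C=0$. Hence $R^d=\mathfrak{m}$ for $d\geq1$, and the blow-up is the generic point. So $\pi_{-1}K_d=\mathrm{Frac}(A)/\mathfrak{m}\neq0$ for all $d\geq1$, although $C$ is perfect and exterior of rank $0$.
\end{example}

\begin{example}[Boundedness]
Let $A=k$ and $B=S^\bullet(k[2])$. Then $C=B[1]$ and $r=-1$. The complex $K_1=R^1$ is connective, while $\Hom_A(A/R^1,A)=\Hom_k(B,k)$ is not. So Theorem \ref{thm:dual} needs the boundedness of $\mc{O}_Z$.
\end{example}

\end{document}
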